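\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\nc}{\mathsf{ncRCD}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{\large\bfseries SUBPOLYNOMIAL LOSS AND FAILURE OF THE SHARP VOLUME ESTIMATE FOR SINGULAR SETS OF ONE-PHASE FREE BOUNDARY PROBLEMS IN RCD SPACES}
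\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellati and Wang proved that the $r$-neighborhood of the $k$-th quantitative singular stratum of a one-phase free boundary has volume at most $C_\eta r^{n-k-\eta}$. They assume that the space is a noncollapsed Ricci limit and that the solution is a limit of minimizers on the approximating manifolds.

We remove both assumptions and reduce the loss. For every minimizer with H\"older coefficient on a noncollapsed $\RCD(K,n)$ space, the volume is at most $Cr^{n-k}\exp(C\sqrt{\log(1/r)})$. The proof places a probability measure on the stratum and estimates the growth of its entropy under the heat flow.

We then show that some loss is necessary: the Euclidean bound $Cr^{n-k}$ fails for every $n\ge3$ and $0\le k\le n-3$. The basic example is a limit solution on a three-dimensional limit of manifolds with $\Ric\ge0$. Its free boundary rotates without end around one point and crosses a singular ray infinitely often. It also has a blow-up that is not homogeneous.
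\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,d,\cH^n)$ be a noncollapsed $\RCD(K,n)$ space, written $\nc(K,n)$, and let $\Omega\subset X$ be a bounded domain. For a positive continuous function $Q$, we study functions $u\ge0$ that minimize
\[
E_Q(v)=\int_\Omega|\nabla v|^2+Q^21_{v>0}\,d\cH^n
\]
among competitors with the same boundary values. Such a function is harmonic where it is positive. Formally, $|\nabla u|=Q$ on the free boundary $\Gamma(u)=\partial\{u>0\}\cap\Omega$. Our subject is the size of the singular part of $\Gamma(u)$.

In $\R^n$ the theory begins with Alt and Caffarelli \cite{AC81}. Weiss \cite{Wei99} found a bounded monotone quantity, which makes every blow-up homogeneous. Using the methods of Naber and Valtorta \cite{NV17}, Edelen and Engelstein \cite{EE19} showed that the $r$-neighborhood of the $k$-th quantitative stratum has volume at most $Cr^{n-k}$. For the strata of a noncollapsed Ricci limit space itself, Cheeger and Naber \cite{CN13} proved the bound $C_\eta r^{n-k-\eta}$, which was extended to $\nc$ spaces in \cite{ABS19}. Cheeger, Jiang and Naber \cite{CJN21} removed $\eta$ for Ricci limits.

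Chan, Zhang and Zhu \cite{CZZ22} developed the one-phase problem on $\nc$ spaces. For spaces without boundary they bounded the Hausdorff dimension of the singular set by $n-3$. The first volume estimate is due to Bellati and Wang \cite{BW26}, and it is the closest predecessor of this article. They introduce a truncated Weiss quantity, deduce that at most $C\sqrt j$ of the first $j$ scales at a point are far from homogeneous, and run the covering argument of \cite{CN13}. The outcome is the bound $C_\eta r^{n-k-\eta}$ for \emph{limit solutions}, that is, for limits of minimizers on smooth manifolds converging to $X$. Three questions remain.
\begin{enumerate}
\item Does the estimate hold for all minimizers on all $\nc$ spaces?
\item Can the factor $r^{-\eta}$ be reduced, or removed as in \cite{EE19,CJN21}?
\item Is every blow-up of a minimizer homogeneous?
\end{enumerate}
We show that the first answer is yes, that the factor can be made subpolynomial but cannot be removed, and that the third answer is no.

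\subsection{Quantitative Singular Stratification}

We use the strata of \cite[Definitions 1.1 and 1.8]{BW26}.

\begin{definition}
A ball $B_s(x)$ with $u(x)=0$ is \emph{$(k,\varepsilon)$-symmetric} if there are an $\nc(0,n)$ cone $\R^k\times C(Z)$ with vertex $o$, a Borel pointed $\varepsilon s$-Gromov--Hausdorff approximation $\phi:B_s(o)\to B_s(x)$, and a $1$-homogeneous $\R^k$-invariant function $\tilde u$ such that
\[
s^{-n-2}\int_{B_s(o)}|u\circ\phi-\tilde u|^2<\varepsilon .
\]
The set $\cS^k_{\varepsilon,r}$ consists of the points $x\in\Gamma(u)$ such that $B_s(x)$ is not $(k+1,\varepsilon)$-symmetric for any $r\le s\le\min\{1,d(x,\partial\Omega)/2\}$. We put $\cS^k_\varepsilon=\bigcap_{r>0}\cS^k_{\varepsilon,r}$.
\end{definition}

\subsection{Entropy of a Singular Stratum}

The covering argument of \cite{CN13} loses a constant factor at every step, even at good scales. We replace it by the following argument. Take $N$ points of $\cS^k_{\varepsilon,r}$ at mutual distance at least $r$, and let $F_t$ be the average of the heat kernels based at them. The entropy of $F_t$ is at least $\log(Nr^n)-C$ at time $r^2$, and at most $C$ at time $1$. By Bochner's inequality, its increase is bounded below in terms of $\int|\Hess\log F_t|^2F_t$. Up to errors, $-2t\Hess\log F_t$ equals the metric minus a covariance tensor. A linear form of cone splitting shows that this covariance has at most $k$ large eigenvalues. So the entropy grows at least as fast as that of a Gaussian in $n-k$ dimensions, and this bounds $N$.

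Entropy monotonicity for a single heat kernel is due to Ni \cite{Ni04}; see \cite{Bre25} for $\RCD$ spaces. Its use for Hessian bounds and sharp cone splitting comes from \cite{CJN21}. The bound of order $\sqrt{\log(1/r)}$ on the Weiss error is the main idea of \cite{BW26}. The link between the entropy of a Gaussian mixture and a conditional covariance is classical in information theory \cite{GSV05}. Related recent work includes \cite{DGPR26}, where a heat-flow entropy adapted to a codimension is applied to measures satisfying a first-order PDE, and \cite{CK26}, where the rank of a Fisher metric yields splitting in Ricci flow.

\subsection{Main Results}

Our standing hypothesis is the following.
\begin{enumerate}
\item[(H)] $X$ is $\nc(-(n-1),n)$ with $n\ge2$, $B_4(p)\Subset\Omega$, and $\cH^n(B_1(p))\ge\mathrm v>0$. On $B_4(p)$, the function $u$ is an $L$-Lipschitz minimizer of $E_Q$, we have $\Lambda^{-1}\le Q\le\Lambda$, and $Q$ has a nondecreasing modulus of continuity $\omega$.
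\end{enumerate}
We write $T_r$ for the $r$-neighborhood of a set, and
\[
\Psi(r)=\sqrt{\log(1/r)}+\int_r^1\omega(s)\,\frac{ds}s .
\]

\begin{theorem}\label{thm:main}
Assume \textup{(H)}. For $0\le k\le n-1$ and $\varepsilon>0$ there is $C=C(n,\mathrm v,L,\Lambda,\omega,\varepsilon)$ such that, for all $r\in(0,1)$,
\begin{align*}
\cH^n\big(T_r(\cS^k_{\varepsilon,r})\cap B_1(p)\big)&\le Cr^{n-k}e^{C\Psi(r)},\\
\cH^{n-1}\big(\Gamma(u)\cap T_r(\cS^k_{\varepsilon,r})\cap B_1(p)\big)&\le Cr^{n-k-1}e^{C\Psi(r)}.
\end{align*}
\end{theorem}

If $Q$ is H\"older or Dini continuous, the loss is $\exp(C\sqrt{\log(1/r)})$. If $Q$ is only continuous, then $\Psi(r)=o(\log(1/r))$, so the conclusions of \cite[Theorem 1.10]{BW26} still hold.

\begin{theorem}\label{thm:example}
Let $n\ge3$ and $0\le k\le n-3$. There are an $\nc(0,n)$ space $X$, a minimizer $u$ with $Q\equiv1$ satisfying \textup{(H)} at a point $p\in\Gamma(u)$, and $\varepsilon,c>0$ with the following properties.
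\begin{enumerate}
\item[(i)] $\cH^k(\cS^k_\varepsilon\cap B_1(p))=\infty$, and for all small $r$,
\[
\cH^n\big(T_r(\cS^k_\varepsilon)\cap B_1(p)\big)\ge c\,r^{n-k}\,\frac{\sqrt{\log(1/r)}}{\log\log(1/r)} .
\]
\item[(ii)] Some blow-up of $u$ at $p$ is not $1$-homogeneous.
\end{enumerate}
If $k\ne n-4$, then $X$ is a noncollapsed limit of complete smooth manifolds with $\Ric\ge0$, and $u$ is a limit solution.
\end{theorem}

In particular, the sharp estimate fails for the top stratum $k=n-3$ in the setting of \cite{BW26}. We do not determine the optimal loss, which lies between the factors in the two theorems.

The example uses slowly changing cone links, as in Colding--Naber \cite{CoN13}; see also \cite{HHL26}. It relies on the theorem of Allen and Chang Lara \cite{AL15} that a free boundary avoids the vertex of a two-dimensional cone of angle less than $2\pi$. Allen \cite{All17} showed that a free boundary can pass through the vertex of a three-dimensional cone.

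\begin{remark}
For $n=3$, our example has a convergent sequence of free boundary points at which $X$ has a fixed volume density less than $1$. This contradicts the assertion, in the arXiv version of \cite[Theorem 1.9(2)]{CZZ22}, that the exceptional set is discrete in dimension three. The classical proof of discreteness requires homogeneous blow-ups, which fail here by (ii). We do not use that assertion.
\end{remark}

\subsection{Structure of Article}

Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:weiss} proves the entropy and Weiss inequalities on $\nc$ spaces. Theorem \ref{thm:main} is proved in Section \ref{sec:volume}, and Theorem \ref{thm:example} in Section \ref{sec:example}. The last section is independent of Sections \ref{sec:weiss} and \ref{sec:volume}.

\section{Preliminaries}\label{sec:prelim}

Through Section \ref{sec:volume} we assume (H) and write $\Gamma=\Gamma(u)$ and $d_x=d(x,\cdot)$. Constants depend only on the data in Theorem \ref{thm:main}. Integrals are with respect to $\cH^n$ unless stated otherwise. Volume comparison gives $cs^n\le\cH^n(B_s(x))\le Cs^n$ for $x\in B_2(p)$ and $s\le2$.

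\subsection{One-phase Problem in Nonsmooth Setting}

\begin{theorem}[\cite{CZZ22}; see also {\cite[Theorems 2.5 and 2.12]{BW26}}]\label{thm:CZZ}
Minimizers on $\nc$ spaces have the following properties.
\begin{enumerate}
\item[(i)] They are locally Lipschitz. They are nondegenerate: $\sup_{B_s(x)}u\ge cs$ for $x\in\overline{\{u>0\}}$ and small $s$. The constants are uniform under bounds on $u$, $Q^{\pm1}$, curvature, volume and distance to $\partial\Omega$.
\item[(ii)] The set $\{u>0\}$ has locally finite perimeter and essential boundary $\Gamma$, and $\boldsymbol\Delta u=Q\,\cH^{n-1}\llcorner\Gamma$.
\item[(iii)] Suppose the spaces converge without collapse and the coefficients converge uniformly. Then bounded, uniformly Lipschitz minimizers subconverge to a minimizer, locally uniformly and strongly in $W^{1,2}_{\rm loc}$. The free boundaries converge as well.
\end{enumerate}
\end{theorem}

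By (ii) and \cite{AmBS19,BPS23}, the perimeter measure of $\{u>0\}$ is $\cH^{n-1}\llcorner\Gamma$. Testing (ii) with a cutoff gives
\begin{equation}\label{eq:ahlfors}
\cH^{n-1}(\Gamma\cap B_s(x))\le Cs^{n-1}\qquad(x\in B_2(p),\ s\le1).
\end{equation}

\subsection{Second-order Calculus and Convergence}

Call a function \emph{admissible} on an open set if it is locally Lipschitz with locally bounded Laplacian. We use the calculus of \cite{Gig18}. Admissible functions have Hessians in $L^2_{\rm loc}$, and
\[
\nabla(\nabla f\cdot\nabla h)=\Hess f(\nabla h)+\Hess h(\nabla f),\qquad |\nabla|\nabla h||\le|\Hess h|.
\]
If $f$ is a test function (bounded, Lipschitz, with $f,\Delta f\in W^{1,2}$), then
\begin{equation}\label{eq:bochner}
\tfrac12\boldsymbol\Delta|\nabla f|^2-\nabla f\cdot\nabla\Delta f\ge|\Hess f|^2-(n-1)|\nabla f|^2 .
\end{equation}
Since $X$ is noncollapsed, its tangent module has dimension $n$ and $\tr\Hess h=\Delta h$ \cite{DPG18,Han18}. We denote the metric tensor by $g$. We also use the following facts.
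\begin{itemize}
\item Tangent spaces are $\nc(0,n)$ cones \cite{DPG18}.
\item Along converging balls, functions bounded in $W^{1,2}$ whose Laplacians are bounded in $L^2$ subconverge strongly in $W^{1,2}$ on smaller balls, and their Laplacians converge weakly \cite{AH18}.
\item On an $\RCD(0,n)$ space, $m$ harmonic functions with pointwise orthonormal gradients are the coordinates of an isometric factor $\R^m$ \cite{Gig13,ABS19}.
\end{itemize}

\subsection{Heat Kernel Estimates}

Let $\rho_{t,x}$ be the heat kernel. For $x\in B_2(p)$ and $t\le1$, we have \cite{JLZ16} (see also \cite{Bre25})
\begin{equation}\label{eq:gauss}
C^{-1}t^{-n/2}e^{-d_x^2/3t}\le\rho_{t,x},\qquad
\rho_{t,x}+\sqrt t\,|\nabla\rho_{t,x}|+t|\Delta\rho_{t,x}|\le Ct^{-n/2}e^{-d_x^2/5t}.
\end{equation}
Volume grows at most exponentially, so these bounds justify the integrations by parts on $X$ below. Put
\[
b_{x,s}=-2s^2\log\rho_{s^2,x},\qquad\zeta_x=\tfrac12\nabla d_x^2 .
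\]
The function $b_{x,s}$ is admissible, and $|\nabla b_{x,s}|\le Cs$ on $B_{2s}(x)$.

\section{Entropy and Weiss Formulas}\label{sec:weiss}

We measure the failure of the space and of $u$ to be conical by
\begin{align*}
A(x,s)&=\int_X\big(|\Hess b_{x,s}-g|^2+s^{-2}|\nabla b_{x,s}-\zeta_x|^2\big)\rho_{s^2,x},\\
H(x,s)&=s^{-n-2}\int_{B_s(x)}(\zeta_x\cdot\nabla u-u)^2 .
\end{align*}
By \eqref{eq:gauss},
\begin{equation}\label{eq:localA}
\int_{B_{2s}(x)}s^2|\Hess b_{x,s}-g|^2+|\nabla b_{x,s}-\zeta_x|^2\le Cs^{n+2}A(x,s).
\end{equation}

\subsection{Entropy Inequality}

For $x_1,\dots,x_N\in B_2(p)$, let $F=\frac1N\sum_i\rho_{t,x_i}$ and
\[
\cN(t)=-\int F\log F,\qquad\cI(t)=\int\frac{|\nabla F|^2}F,\qquad\cG(t)=\int|\Hess\log F|^2F .
\]
Then $\cN'=\cI$. By convexity and \eqref{eq:gauss}, $\cI(t)\le C/t$ with $C$ independent of $N$.

\begin{lemma}\label{lem:entropy}
For $0<t_0<1$ we have $\int_{t_0}^14t\,\cG(t)\,dt\le2\big(\cN(1)-\cN(t_0)\big)+C$.
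\end{lemma}

\begin{proof}
For $\sigma>0$, the function $f=\log(1+F/\sigma)$ is a test function, and $\partial_tf=\Delta f+|\nabla f|^2$. Put $\cI_\sigma=\int|\nabla f|^2(F+\sigma)\le\cI$. Since $(F+\sigma)\nabla f=\nabla F$, inequality \eqref{eq:bochner} gives
\[
\cI_\sigma'=-\int|\nabla f|^2\Delta F+2\int(F+\sigma)\nabla f\cdot\nabla\Delta f
\le-2\int|\Hess f|^2F+2(n-1)\cI_\sigma .
\]
Multiply by $2t$ and integrate by parts in $t$:
\[
\int_{t_0}^14t\int|\Hess f|^2F\,dt\le2t_0\cI(t_0)+\int_{t_0}^1\big(2+4(n-1)t\big)\cI\,dt .
\]
Now use $t\cI\le C$, let $\sigma\to0$, and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:A}
For $x\in B_2(p)$ we have $\int_0^1A(x,s)\,ds/s\le C$.
\end{lemma}

\begin{proof}
Take $N=1$, and write $t=s^2$, $\rho=\rho_{t,x}$ and $b=b_{x,s}$. By \eqref{eq:gauss}, $|\cN(t)-\frac n2\log t|\le C$. Since $\int\rho\Delta b=2t\cI$,
\[
\int|\Hess b-g|^2\rho=4t^2\cG-4t\cI+n .
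\]
By Lemma \ref{lem:entropy}, the integral of this against $dt/t$ over $[t_0,1]$ is at most $-2(\cN(1)-\cN(t_0))+n\log(1/t_0)+C\le C$.

Next let $M(t)=\int d_x^2\rho\le Ct$. Then $M'=-2\int\nabla\rho\cdot\zeta_x$, so
\[
t^{-1}\int|\nabla b-\zeta_x|^2\rho=4t\cI-2M'+M/t .
\]
After an integration by parts in $t$, the integral of this against $dt/t$ over $[t_0,1]$ is at most $C+\int_{t_0}^1(2n-M')\,dt/t$. By Laplacian comparison \cite{Gig15}, the measure $\nu=(2n+Cd_x^2)\cH^n-\boldsymbol\Delta d_x^2$ is nonnegative. With $\varphi_t=t^{-n/2}e^{-d_x^2/5t}$, we get $2n-M'\le\int\rho\,d\nu\le C\int\varphi_t\,d\nu$. Finally,
\[
\int\varphi_t\,d\nu=\int\Big(2n+Cd_x^2-\frac{4d_x^2}{5t}\Big)\varphi_t=-4t\frac d{dt}\int\varphi_t+O(t),
\]
and $0\le\int\varphi_t\le C$. Hence $\int_{t_0}^1(2n-M')\,dt/t\le C$.
\end{proof}

\subsection{Domain Variations and the Weiss Inequality}

Smooth approximation is used in \cite{BW26} to justify domain variations. The next lemma obtains the needed formula without flowing along a vector field. Its first step is an equipartition argument of Modica--Mortola type.

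\begin{lemma}\label{lem:variation}
Let $h$ be admissible, let $\varphi$ be Lipschitz with compact support in $B_4(p)$, and let $q>0$. Put
\begin{multline*}
T(\varphi)=\int(|\nabla u|^2+q^21_{u>0})(\varphi\Delta h+\nabla\varphi\cdot\nabla h)\\
-2\int\varphi\Hess h(\nabla u,\nabla u)-2\int(\nabla\varphi\cdot\nabla u)(\nabla h\cdot\nabla u).
\end{multline*}
Then $|T(\varphi)|\le C\|\varphi\nabla h\|_\infty\,\sup_{\spt\varphi}|Q^2-q^2|\;\cH^{n-1}(\Gamma\cap\spt\varphi)$.
\end{lemma}

\begin{proof}
Let $\nu_\tau=\tau^{-1}1_{0<u<\tau}\cH^n$. Let $\psi\ge0$ be Lipschitz with compact support. Comparing $u$ with $(u-\tau\psi)^+$ gives
\[
\int_{\{0<u\le\tau\psi\}}|\nabla u|^2+Q^2\le\int_{\{u>\tau\psi\}}-2\tau\nabla u\cdot\nabla\psi+\tau^2|\nabla\psi|^2 .
\]
Divide by $\tau$, let $\tau\to0$, and use Theorem \ref{thm:CZZ}(ii). Then let $\psi$ decrease to the indicator of a compact set $K$. We obtain
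\begin{equation}\label{eq:upper}
\limsup_{\tau\to0}\int_K(|\nabla u|^2+Q^2)\,d\nu_\tau\le2\int_{K\cap\Gamma}Q\,d\cH^{n-1}.
\end{equation}
Let $O\Subset B_4(p)$ be an open neighborhood of $\spt\varphi$ with $\cH^{n-1}(\Gamma\cap\partial O)=0$. Since $\min\{u/\tau,1\}\to1_{u>0}$ in $L^1$, lower semicontinuity of the total variation gives
\[
\liminf_{\tau\to0}\int_OQ|\nabla u|\,d\nu_\tau\ge\int_{O\cap\Gamma}Q\,d\cH^{n-1}.
\]
Together with \eqref{eq:upper} for $K=\overline O$, this yields
\begin{equation}\label{eq:equi}
\int_O(|\nabla u|-Q)^2\,d\nu_\tau\to0 .
\end{equation}

Suppose first that $\spt\varphi\subset\{u>0\}$, where $u$ is harmonic. The first integral in $T(\varphi)$ then equals $-2\int\varphi\Hess u(\nabla h,\nabla u)$. Hence
\[
T(\varphi)=-2\int\nabla u\cdot\nabla(\varphi\,\nabla h\cdot\nabla u)=0.
\]
For general $\varphi$, apply this to $\varphi\min\{(u-\tau')^+/\tau,1\}$. Letting $\tau'\to0$ and then $\tau\to0$, we find
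\[
T(\varphi)=\lim_{\tau\to0}\int\varphi\,(|\nabla u|^2-q^2)\,\nabla h\cdot\nabla u\,d\nu_\tau .
\]
By \eqref{eq:equi} we may replace $|\nabla u|^2$ by $Q^2$. Now \eqref{eq:upper} with $K=\spt\varphi$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:weiss}
For $x\in\Gamma\cap B_2(p)$ and $r\le\frac12$ we have $\int_r^{1/2}H(x,s)\,ds/s\le C\Psi(r)$.
\end{proposition}

\begin{proof}
Fix a smooth nonincreasing $\psi$ with $\psi'\le-1$ on $[0,1]$ and $\psi=0$ on $[3,\infty)$. Put
\[
\psi_s=\psi(d_x^2/s^2),\qquad\eta_s=-2s^{-2}\psi'(d_x^2/s^2),\qquad\zeta=\zeta_x,
\]
so that $\nabla\psi_s=-\eta_s\zeta$. Let $e=|\nabla u|^2+Q^2(x)1_{u>0}$. The quantities
\[
W_1(s)=s^{-n}\int e\,\psi_s,\qquad W_2(s)=s^{-n}\int u^2\eta_s
\]
are bounded for $s\le\frac12$, since $u\le2Ls$ on $B_{2s}(x)$. Their derivatives are
\[
sW_1'=-s^{-n}\int e\,(n\psi_s+\zeta\cdot\nabla\psi_s),\qquad
sW_2'=-s^{-n}\int u^2\big((n+2)\eta_s+\zeta\cdot\nabla\eta_s\big).
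\]
Write $\approx$ for equality up to an error $C(\sqrt{A(x,s)}+\omega(2s))$. By \eqref{eq:localA}, in the following computations we may replace $\nabla b_{x,s}$ by $\zeta$ and $\Hess b_{x,s}$ by $g$.

Apply Lemma \ref{lem:variation} with $h=b_{x,s}$, $\varphi=\psi_s$ and $q=Q(x)$, and use \eqref{eq:ahlfors}. Since $u\boldsymbol\Delta u=0$, we also have $\int\psi_s|\nabla u|^2=\int\eta_su\,\zeta\cdot\nabla u$. Therefore
\[
sW_1'\approx2s^{-n}\int\eta_s\big((\zeta\cdot\nabla u)^2-u\,\zeta\cdot\nabla u\big).
\]
The identity $\int\nabla b_{x,s}\cdot\nabla(u^2\eta_s)=-\int u^2\eta_s\Delta b_{x,s}$ gives
\[
sW_2'\approx2s^{-n}\int\eta_s(u\,\zeta\cdot\nabla u-u^2).
\]
Thus
\[
s(W_1-W_2)'\approx2s^{-n}\int\eta_s(\zeta\cdot\nabla u-u)^2\ge4H(x,s).
\]
Integrate against $ds/s$. By Lemma \ref{lem:A} and Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\int_r^1\sqrt{A(x,s)}\,\frac{ds}s\le C\sqrt{\log(1/r)},
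\end{equation}
which finishes the proof.
\end{proof}

\section{Volume Estimates}\label{sec:volume}

\subsection{Cone Splitting as a Spectral Gap}

\begin{lemma}\label{lem:gap}
There is $c_0\in(0,\frac12)$ with the following property. Let $z\in\cS^k_{\varepsilon,r}\cap B_2(p)$, let $r/c_0\le R\le\frac12$, and put $B=B_R(z)$. Let $\mathcal V$ be a finite-dimensional space of functions admissible near $\overline B$, and define
\[
\mathcal Q(h)=\int_BR^2|\Hess h|^2+(\nabla h\cdot\nabla u)^2 .
\]
Then there is a subspace $\mathcal V_0\subset\mathcal V$ of dimension at most $k$ such that
\[
\min_{h'\in\mathcal V_0}\int_B|\nabla(h-h')|^2\le c_0^{-1}\mathcal Q(h)\qquad\text{for all }h\in\mathcal V .
\]
\end{lemma}

\begin{proof}
Work modulo functions that are constant on $B$, and diagonalize $\mathcal Q$ with respect to $\int_B|\nabla h|^2$. It suffices to show that at most $k$ eigenvalues are below $c_0$.

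Suppose this fails for a sequence of data with $c_0=1/j$. Rescale so that $R=1$. We obtain functions $h_1^j,\dots,h_{k+1}^j$ of mean zero on $B_1(z_j)$, whose gradients are orthonormal in the averaged $L^2$ product, with $\mathcal Q(h_a^j)\to0$. After passing to a subsequence, the spaces and minimizers converge to $(X_\infty,z,u_\infty)$, with $z\in\Gamma(u_\infty)$.

Since $\Delta h_a^j\to0$ in $L^2$, the $h_a^j$ converge strongly in $W^{1,2}_{\rm loc}(B_1)$ to harmonic functions $h_a$ with $\nabla h_a\cdot\nabla u_\infty=0$. For a unit vector $\xi\in\R^{k+1}$, the Poincar\'e inequality shows that $|\nabla\sum_a\xi_ah_a^j|-1\to0$ in $L^2(B_1)$. Hence $\nabla h_a\cdot\nabla h_b=\delta_{ab}$ almost everywhere.

The limit satisfies (H) at $z$. Since $\Psi(t)=o(\log(1/t))$, Proposition \ref{prop:weiss} provides $t_i\to0$ with $H(z,t_i)\to0$. Blow up $X_\infty$, $u_\infty$ and $h_a-h_a(z)$ along $t_i$. The tangent cone splits off $\R^{k+1}$, with the limits of the $h_a$ as coordinates, and the blow-up $u_0$ is $\R^{k+1}$-invariant. Also $\zeta\cdot\nabla u_0=u_0$ on the unit ball, so $u_0$ is $1$-homogeneous there.

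The convergence of the minimizers is uniform. So for one large $i$ and all large $j$, the original ball $B_{t_iR_j}(z_j)$ is $(k+1,\varepsilon)$-symmetric. But $t_iR_j\ge t_ijr_j\ge r_j$ for large $j$, a contradiction.
\end{proof}

\subsection{Lower Bound for the Hessian}

\begin{lemma}\label{lem:hessian}
Let $r<c_0$, $t_0=(r/c_0)^2$, and $x_1,\dots,x_N\in\cS^k_{\varepsilon,r}\cap B_2(p)$. Then
\[
\int_{t_0}^14t\,\cG(t)\,dt\ge(n-k)\log(1/t_0)-C\Psi(r).
\]
\end{lemma}

\begin{proof}
Fix $t=s^2\in[t_0,1]$. Write $\rho_i=\rho_{t,x_i}$, $b_i=b_{x_i,s}$ and $\zeta_i=\zeta_{x_i}$. The functions $\pi_i=\rho_i/(NF)$ are nonnegative and sum to $1$.

\emph{1. A pointwise inequality.} Put $\bar\xi=\sum_i\pi_i\nabla b_i$. The chain rule gives
\[
-2t\Hess\log F=g+\mathsf A-\Sigma,
\]
where
\[
\mathsf A=\sum_i\pi_i(\Hess b_i-g),\qquad
\Sigma=\frac1{2t}\sum_i\pi_i(\nabla b_i-\bar\xi)\otimes(\nabla b_i-\bar\xi).
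\]
Let $\sigma$ be the sum of the $n-k$ smallest eigenvalues of $\Sigma$, and let $\Pi$ be the orthogonal projection onto the span of the corresponding eigenvectors. Expanding $|g+\mathsf A-\Sigma-\Pi|^2\ge0$, we get
\[
4t^2|\Hess\log F|^2\ge n-k-2\sqrt n\,|\mathsf A|-2\sigma .
\]
Hence
\begin{equation}\label{eq:Glow}
4t^2\cG(t)\ge n-k-\frac CN\sum_i\sqrt{A(x_i,s)}-2\int\sigma F .
\end{equation}
Moreover, at almost every point, every affine subspace $P$ of the tangent space with $\dim P\le k$ satisfies
\begin{equation}\label{eq:pca}
\sigma\le\frac1{2t}\sum_i\pi_i\dist(\nabla b_i,P)^2 .
\end{equation}

\emph{2. Choice of $P$.} Put $D(x,R)=A(x,R)+H(x,R)$ for $R\le\frac12$, and $D(x,R)=1$ for $R>\frac12$. Take a maximal $s$-separated subset of $X$, and a Borel partition of $X$ into cells $Y\subset B_s(y)$, one for each point $y$ of this subset.

Fix a cell $Y$. Let $z$ be a point among the $x_i$ nearest to $y$, and put $R=d(z,y)+s$ and $B=B_R(z)$. Let $R_i$ be the least number of the form $2^ms$, with $m\ge0$ an integer, that is at least $3d(x_i,y)+s$. Then $R\le R_i$ and $Y\subset B\subset B_{R_i}(x_i)$. We claim that there is a field $P$ of affine subspaces on $Y$, of dimension at most $k$, such that
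\begin{equation}\label{eq:cell}
\int_Y\dist(\zeta_i,P)^2\le CR_i^{n+2}D(x_i,R_i)\qquad\text{for every }i .
\end{equation}

Call $i$ \emph{near} if $R_i\le\frac12$. If no index is near, take $P=\{0\}$. Otherwise $r/c_0\le s\le R\le\frac12$, so Lemma \ref{lem:gap} applies on $B$. For near $i$, put $h_i=b_{x_i,R_i}$ and
\[
q_i=\int_{B_{R_i}(x_i)}R_i^2|\Hess h_i-g|^2+|\nabla h_i-\zeta_i|^2+(\zeta_i\cdot\nabla u-u)^2 .
\]
By \eqref{eq:localA}, $q_i\le CR_i^{n+2}D(x_i,R_i)$. Let $i_0$ be a near index minimizing $q_i$. The terms $g$ and $u$ cancel on taking differences, so
\[
\mathcal Q(h_i-h_{i_0})\le C(q_i+q_{i_0})\le Cq_i .
\]
Apply Lemma \ref{lem:gap} to the span of these differences, and set $P=\{\nabla h_{i_0}+\nabla h':h'\in\mathcal V_0\}$ pointwise. This gives \eqref{eq:cell} for near $i$. For the other indices, $\dist(\zeta_i,P)\le|\zeta_i|+|\nabla h_{i_0}|\le CR_i$ on $Y$, and \eqref{eq:cell} follows again.

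\emph{3. Summation.} Fix $i$ and $m$. By volume comparison, at most $Ce^{C2^m}$ cells have $R_i=2^ms$. By \eqref{eq:gauss}, $\rho_i\le Cs^{-n}e^{-c4^m}$ on each of them. In \eqref{eq:pca} use $\dist(\nabla b_i,P)\le|\nabla b_i-\zeta_i|+\dist(\zeta_i,P)$. Then \eqref{eq:cell} gives
\[
\int\sigma F\le\frac CN\sum_i\Big(A(x_i,s)+\sum_{m\ge0}2^{-m}D(x_i,2^ms)\Big).
\]
By Lemma \ref{lem:A} and Proposition \ref{prop:weiss},
\[
\int_r^1D(x_i,2^ms)\,\frac{ds}s\le C\big(\Psi(r)+m+1\big).
\]
Integrate \eqref{eq:Glow} against $dt/t$, and use \eqref{eq:CS} and $\Psi(r)\ge\sqrt{\log2}$.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\ge c_0$ the estimates follow from volume comparison and \eqref{eq:ahlfors}. Let $r<c_0$, and let $x_1,\dots,x_N$ be a maximal $r$-separated subset of $\cS^k_{\varepsilon,r}\cap B_2(p)$. We may assume $N\ge1$. Put $t_0=(r/c_0)^2$. Lemmas \ref{lem:entropy} and \ref{lem:hessian} give
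\[
\cN(t_0)\le\cN(1)+(n-k)\log r+C\Psi(r).
\]
By \eqref{eq:gauss}, $\cN(1)\le C$. A ball of radius $R\ge r$ contains at most $C(R/r)^n$ of the points $x_i$. So \eqref{eq:gauss} also gives $F\le C/(Nr^n)$ at time $t_0$, and hence $\cN(t_0)\ge\log(Nr^n)-C$. We conclude that
\[
N\le Cr^{-k}e^{C\Psi(r)}.
\]
The balls $B_{2r}(x_i)$ cover $T_r(\cS^k_{\varepsilon,r})\cap B_1(p)$. Volume comparison and \eqref{eq:ahlfors} now give the two estimates.
\end{proof}

\section{Failure of the Sharp Estimate}\label{sec:example}

We first work on $\R^3$ with $Q\equiv1$. Balls and $|x|$ are Euclidean, unlabeled balls are centered at $0$, and a dot denotes differentiation in $s=-\log|x|$. Put
\[
\nu_\theta=(\cos\theta,\sin\theta,0),\qquad\nu_\theta'=\partial_\theta\nu_\theta,\qquad
P_\theta(x)=(x\cdot\nu_\theta)^+,\qquad\ell=\{t\nu_\pi:t\ge0\}.
\]
\emph{Even} means invariant under $x_3\mapsto-x_3$.

The metric will be singular along $\ell$. At scale $e^{-s}$ the minimizer will be close to $P_{\Theta(s)}$, where approximately $\dot\Theta=\delta V_{m(s)}(\Theta)$, with $\delta$ small and
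\begin{equation}\label{eq:V}
V_m(\theta)=2\cos m\cos\theta-\cos2\theta,\qquad V_m(m)=V_m(\pm\tfrac\pi2)=1 .
\end{equation}
The identity $V_m(m)=1$ forces $\Theta$ to stay ahead of a slowly increasing parameter $m(s)$. The identity $V_m(\pm\frac\pi2)=1$ makes the free boundary cross $\ell$ transversally. We need this to show that a minimizer through the origin exists.

\subsection{The Ambient Space}

For a traceless symmetric tensor $h$ on the round sphere $S^2$, let
\[
\Phi_h(\theta)=\int_{S^2\cap\{x\cdot\nu_\theta>0\}}h(\nu_\theta^\top,\nu_\theta^\top),
\]
where $\top$ denotes the tangential part. Let $(\vartheta,\phi)$ be polar coordinates about the $x_3$-axis. Fix a smooth even $\chi_0(x_3)\ge0$, not identically zero, with compact support in $\{\frac34<|x_3|<1\}$. For $j=1,2$ put
\[
h^{(j)}=\chi_0\sin(j\phi)\,(\sin^2\vartheta\,d\phi^2-d\vartheta^2).
\]
Then $\Phi_{h^{(j)}}=c_j\sin j\theta$, where $c_j=\int\chi_0a_j\sin\vartheta\,d\vartheta$ and
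\[
a_j=\int_{-\pi/2}^{\pi/2}\cos(j\psi)(\sin^2\psi-\cos^2\vartheta\cos^2\psi)\,d\psi .
\]
We compute $a_1=\frac23(1-2\cos^2\vartheta)$ and $a_2=-\frac\pi4(1+\cos^2\vartheta)$. Both are negative on $\spt\chi_0$, so $c_1,c_2\ne0$. Hence
\begin{equation}\label{eq:hm}
h_m=4\pi\Big(\frac{2\cos m}{c_1}h^{(1)}-\frac1{2c_2}h^{(2)}\Big)\qquad\text{satisfies}\qquad\Phi_{h_m}'=4\pi V_m .
\end{equation}

Let $\delta>0$ be small and $0<\kappa\le\delta^2$. Let $(\sigma,\varphi)$ be polar coordinates on $S^2$ about $\nu_\pi$. Fix smooth cutoffs with values in $[0,1]$:
\begin{itemize}
\item $\chi_1(\sigma)$, equal to $1$ for $\sigma\le\frac14$ and to $0$ for $\sigma\ge\frac12$;
\item $\chi(x_3)$, even, equal to $1$ for $|x_3|\ge\frac34$ and to $0$ for $|x_3|\le\frac12$.
\end{itemize}
Their supports are disjoint. The metric
\[
g_\kappa=d\sigma^2+(1-\kappa\chi_1)^2\sin^2\sigma\,d\varphi^2
\]
has one cone point, of angle $2\pi(1-\kappa)$, and is round on $\spt\chi$. With $\langle s\rangle=(10^4+s^2)^{1/2}$, define $m(s)$ and $\beta(s)$ for $s\in\R$ by
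\[
\dot m=\frac{\kappa}{\langle s\rangle^{1/2}\log\langle s\rangle},\qquad\dot\beta=\dot m^2,\qquad m(0)=\beta(0)=0 .
\]
Then $m(s)\sim2\kappa\sqrt s/\log s$ as $s\to\infty$, and
\begin{equation}\label{eq:slow}
0\le\dot m\le\kappa,\qquad-C\kappa\le\ddot m\le\dot m/10,\qquad|\beta|\le C\kappa^2 .
\end{equation}
With $r=|x|$, our metric is
\[
g=dr^2+r^2\gamma_s,\qquad\gamma_s=(1-M\delta)\,e^{2\beta(s)\chi}\,g_\kappa\big(e^{\delta h_{m(s)}}\cdot,\cdot\big).
\]
We fix the absolute constant $M$ so large that $\gamma_s$ has curvature at least $1+\delta$ away from $\nu_\pi$, for all small $\delta$. Let $\bar g_{\delta,m}$ be the cone metric obtained by setting $\kappa=\beta=0$ and keeping $m$ constant. It is smooth away from $0$.

All these metrics are even and $C\delta$-close to the Euclidean metric. The metric $g$ is exactly conical in $\{|x_3|<|x|/2\}$, a neighborhood of $\ell\setminus\{0\}$.

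\begin{lemma}\label{lem:ricci}
For small $\delta$, both $g$ and $\bar g_{\delta,m}$ are noncollapsed limits of complete smooth manifolds $M_j$ with $\Ric\ge0$. Outside sets shrinking to the origin, the metrics of $M_j$ are uniformly bi-Lipschitz to the limit metric, and they converge smoothly away from $\ell$.
\end{lemma}

\begin{proof}
Write $\mathsf B=\frac12\gamma_s^{-1}\dot\gamma_s=\dot m^2\chi\,\mathrm{Id}+\mathsf B_0$. Here $\mathsf B_0$ is traceless and supported in $\{\chi=1\}$, and $|\mathsf B_0|+|\nabla\mathsf B_0|\le C\delta\dot m$. The shape operator of the spheres is $r^{-1}(\mathrm{Id}-\mathsf B)$. Let $e$ be a unit vector tangent to a sphere. Using \eqref{eq:slow} and $|\nabla\chi|^2\le C\chi$, the Riccati, Codazzi and Gauss equations give, away from $\ell$,
\begin{align*}
r^2\Ric(\partial_r,\partial_r)&=\tr\mathsf B-\tr\dot{\mathsf B}-|\mathsf B|^2\ge\chi\dot m^2,\\
r^2|\Ric(\partial_r,e)|&\le C|\nabla\mathsf B|\le C\delta\dot m\sqrt\chi,\\
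r^2\Ric(e,e)&\ge\delta-C(|\mathsf B|+|\dot{\mathsf B}|)\ge\delta/2 .
\end{align*}
Thus $\Ric\ge0$ for small $\delta$. We make three modifications.

First, add $\kappa\chi_1j^{-1}\tanh(j\sin\sigma)$ to the warping function $(1-\kappa\chi_1)\sin\sigma$ of $g_\kappa$. The new metric on $S^2$ is smooth. By concavity of $\tanh$, its curvature is at least $1-C\kappa$, uniformly in $j$. This change occurs where $\mathsf B=0$.

Second, multiply $\dot m$ by a nonincreasing cutoff that equals $1$ for $s\le j$ and $0$ for $s\ge j+1$, keeping $\dot\beta=\dot m^2$. This preserves \eqref{eq:slow}, and hence the computation above.

Near $0$ the metric is now a cone over a smooth sphere of curvature greater than $1$. By Pogorelov's theorem \cite{Pog73}, that sphere is isometric to a smooth convex surface in the unit sphere $S^3$. So the cone is the graph in $\R^4$ of a convex $1$-homogeneous function $f$, positive and smooth away from $0$. Third, replace $f$ by $\eta\circ f$, where $\eta$ is smooth, convex, constant near $0$, and equal to the identity outside an arbitrarily small interval. This rounds the tip with nonnegative curvature.

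For $e^{-j}\le r$ the new metrics dominate $g$, and they converge smoothly to $g$ away from $\ell$. Curves can be pushed off $\ell$ with arbitrarily small change of length, so the distances converge. For $\bar g_{\delta,m}$ only the third modification is needed.
\end{proof}

\subsection{Comparison, Linearization and a Boundary Value Problem}

Theorem \ref{thm:CZZ} therefore applies to these metrics and their rescalings, with uniform constants. We write $u_r(x)=u(rx)/r$. As $\kappa\to0$ with $\delta$ fixed, rescalings of $g$ subconverge to some $\bar g_{\delta,m}$. As $\delta\to0$, they converge to the Euclidean metric. In both cases the convergence is smooth away from $\ell$. We use three standard facts.

\begin{enumerate}
\item[(F1)] An entire minimizer in Euclidean $\R^3$ with nonempty free boundary has the form $(x\cdot\nu+b)^+$ with $|\nu|=1$ \cite{CJK04,Wei99}.

\item[(F2)] In a smooth metric, a minimizer that is sufficiently close to one with smooth free boundary is itself smooth up to its free boundary, with uniform estimates \cite{AC81,DS11,KN77}. So, near a smooth free boundary, uniform convergence of minimizers improves to smooth convergence wherever the metrics converge smoothly.

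\item[(F3)] In the situation of (F2), use the value of $u$ as a coordinate (the hodograph transform \cite{KN77}). A minimizer becomes a solution of a smooth elliptic variational problem on a half-ball, with conormal boundary condition. The difference of two solutions solves a linear problem of the same type. Consequently, the difference of two ordered minimizers satisfies Harnack's inequality up to the free boundary. Suppose also that $u_j,v_j\to U$ and that $(u_j-v_j)/\sigma_j$ is locally bounded. Then this quotient subconverges, uniformly in the interior and in hodograph charts, to a \emph{Jacobi field} $W$:
\[
\Delta W=0\ \text{ in }\{U>0\},\qquad\nabla W\cdot\nabla U=\Hess U(\nabla U,\nabla U)\,W\ \text{ on }\Gamma(U).
\]
Near points of $\ell$ where $U>0$, the same conclusions hold by the De Giorgi--Nash--Moser theory.
\end{enumerate}

\begin{lemma}\label{lem:comparison}
Let $u,v$ be minimizers in a bounded domain $D$, continuous on $\overline D$. Suppose $u\le v$ on $\partial D$, with strict inequality wherever $u>0$. Then $u\le v$ in $D$.
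\end{lemma}

\begin{proof}
Since $E(\min\{u,v\})+E(\max\{u,v\})=E(u)+E(v)$, the function $\max\{u,v\}$ is a minimizer. So $(v-u)^+$ is harmonic on each component $O$ of $\{u>0\}$. By the maximum principle, $\overline O$ contains a point of $\partial D$ where $u>0$, and there $v>u$. Hence $(v-u)^+>0$ throughout $O$.
\end{proof}

Put $\varrho=|x-2\nu_0|$ and $\Omega=\{1<\varrho<4\}$. A \emph{$\lambda$-solution} is a minimizer on $\Omega$ equal to $\lambda>0$ on $\{\varrho=1\}$ and to $0$ on $\{\varrho=4\}$. Comparison with harmonic replacements gives a uniform H\"older bound on $\overline\Omega$ for bounded $\lambda$. Let $L$ be a Lipschitz bound on $B_{1/2}$, valid for all our metrics and all $\lambda\le3$.

By Lemma \ref{lem:comparison}, solutions increase with $\lambda$. The minimal energy is continuous in $\lambda$. So the limits of $\lambda'$-solutions as $\lambda'\uparrow\lambda$ and as $\lambda'\downarrow\lambda$ are the smallest and the largest $\lambda$-solutions. These inherit all symmetries of the problem.

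In the Euclidean metric they are therefore radial, with positivity set $\{1<\varrho<R\}$ and energy
\[
4\pi\Big(\frac{\lambda^2R}{R-1}+\frac{R^3-1}3\Big).
\]
This is strictly convex in $R$. So for $\lambda\le3$ the Euclidean solution is unique, and $R^2-R=\lambda$. Its free boundary contains $0$ exactly when $\lambda=2$, and then the solution is $U_*=(4/\varrho-2)^+$.

For the metric $g$, let $\lambda_*$ be the infimum of those $\lambda$ for which some $\lambda$-solution is positive at $0$. Let $u^-\le u^+$ be the smallest and largest $\lambda_*$-solutions. They are even, and nondegeneracy gives
\begin{equation}\label{eq:sandwich}
u^-(0)=0,\qquad\sup_{B_t}u^+\ge ct\quad(0<t<\tfrac12).
\end{equation}
As $\delta\to0$, we have $\lambda_*\to2$ and $u^\pm\to U_*$ uniformly. The positivity set of a $\lambda$-solution is connected, since each component must reach the inner sphere. By the strong maximum principle, either $u^+\equiv u^-$, or $u^+>u^-$ throughout $\{u^->0\}$.

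\subsection{Rotation of the Free Boundary on a Cone}

A \emph{model} is an even minimizer $U$ for some $\bar g_{\delta,m}$, with $0\in\Gamma(U)$, that is either entire and $L$-Lipschitz, or a $\lambda$-solution with $\lambda\le3$. Dilations preserve minimality on a cone, so
\[
w_U=\frac d{dt}\Big|_{t=0}U_{e^t}=|x|\partial_rU-U
\]
is a Jacobi field wherever $\Gamma(U)$ is smooth.

For an even minimizer $u$ with $0\in\Gamma(u)$, put
\[
Z_u(r)=\int_{S^2}(x_1+ix_2)\,u_r,\qquad\theta_u(r)=\arg Z_u(r).
\]
By (F1) and compactness, $u_r-P_{\theta_u(r)}\to0$ locally uniformly as $\delta,r\to0$. This is uniform over all even minimizers for our metrics that are $L$-Lipschitz on $B_{1/2}$ and have $0\in\Gamma(u)$. Note that $Z_{P_\theta}=\frac{2\pi}3e^{i\theta}$.

\begin{lemma}\label{lem:rotation}
There is $r_0>0$ such that the following holds as $\delta\to0$, uniformly over all models $U$.
\begin{enumerate}
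\item[(a)] Let $r\le\delta^3$, or let $U$ be entire and $r>0$ arbitrary. With $\theta=\theta_U(r)$,
\[
w_{U_r}=-\delta V_m(\theta)\,x\cdot\nu'_\theta+o(\delta)\qquad\text{on }\overline{\{U_r>0\}}\cap\{\tfrac12\le|x|\le2\}.
\]
\item[(b)] If $U$ is a $\lambda$-solution, then $|\theta_U(r)|\le\frac12$ for $\delta^3\le r\le r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1. Balance of angular momentum.} Let $K=x_1\partial_2-x_2\partial_1$. Let $\psi(|x|)\ge0$ be smooth, equal to $1$ on $B_1$ and to $0$ outside $B_2$. The volume form of $\bar g=\bar g_{\delta,m}$ is $(1-M\delta)dx$, so $\psi K$ is divergence free. Let $v=U_r$ with $r$ small. The domain variation along $\psi K$ gives
\[
\int\psi'\,\partial_rv\,Kv\,dx=-\frac12\int\psi\,(\mathcal L_K\bar g)(\nabla v,\nabla v)\,dx .
\]
The vertex causes no difficulty, since cutting the field off in $B_t$ changes the variation by $O(t^3)$. Because $\int\psi'|x|^{-1}v\,Kv\,dx=0$, we obtain
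\begin{equation}\label{eq:noether}
\int\frac{\psi'}{|x|}\,w_v\,Kv\,dx=-\frac12\int\psi\,(\mathcal L_K\bar g)(\nabla v,\nabla v)\,dx .
\end{equation}

\emph{2. Identification of limits.} Suppose $\delta_j,r_j\to0$, and let $v_j=(U_j)_{r_j}$ for models $U_j$. Suppose that, for some $\sigma_j\ge\delta_j$,
\[
|w_{v_j}|\le C\sigma_j(|x|+|x|^{3/2})\qquad\text{on }B_{1/(2r_j)}.
\]
Pass to a subsequence so that $v_j\to P_\theta$, $m_j\to m$ modulo $2\pi$, and $\delta_j/\sigma_j\to\tau$. We claim that
\begin{equation}\label{eq:ident}
w_{v_j}/\sigma_j\to-\tau V_m(\theta)\,x\cdot\nu_\theta'
\end{equation}
locally uniformly away from $0$, up to the free boundary.

By (F2) and Schauder estimates, a subsequence converges to a function that is harmonic on $\{x\cdot\nu_\theta>0\}$ and has zero Neumann data away from $0$. It is bounded by $C(|x|+|x|^{3/2})$, so by reflection and Liouville's theorem it is linear. It is even and has zero Neumann data, so it equals $b\,x\cdot\nu_\theta'$ for some $b$.

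Divide \eqref{eq:noether} by $\sigma_j$. Since $K(x\cdot\nu_\theta)=-x\cdot\nu_\theta'$, the left side tends to
\[
-\frac{2\pi}3b\int\psi'r^3\,dr=2\pi b\int\psi r^2\,dr .
\]
We have $\mathcal L_K\bar g=\delta r^2\mathcal L_Kh_m+O(\delta^2)$, and $\nabla v_j$ converges in $L^2_{\rm loc}$. So the right side tends to $-\frac\tau2\Phi_{h_m}'(\theta)\int\psi r^2\,dr$. By \eqref{eq:hm}, $b=-\tau V_m(\theta)$.

\emph{3. A growth bound.} For small $\delta$, every model satisfies
\begin{equation}\label{eq:growth}
|w_U|\le C(\delta|x|+|x|^{3/2})\qquad\text{on }B_{1/2}.
\end{equation}
Otherwise there are $\delta_j\to0$ and models for which the best constants $C_j$ tend to infinity. These constants are finite, since $|w_U|\le2L|x|$. Choose points at which half of $C_j$ is attained, and let $r_j$ be their norms. Then $r_j\to0$. Step 2 applies with $\sigma_j=C_j(\delta_j+r_j^{1/2})$ and $\tau=0$. So $w_{v_j}/\sigma_j\to0$ on $S^2$, contrary to the choice of the points.

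\emph{4. Conclusion.} For $r\le\delta^3$, \eqref{eq:growth} allows us to use Step 2 with $\sigma_j=\delta_j$. This proves (a) for such $r$. Entire models can be rescaled arbitrarily, which gives the remaining case.

For (b), note that
\begin{equation}\label{eq:Z}
rZ_U'(r)=\int_{S^2}(x_1+ix_2)\,w_{U_r}.
\end{equation}
By \eqref{eq:growth}, $|r\theta_U'(r)|\le C(\delta+r^{1/2})$ for small $r$. As $\delta\to0$ we have $U\to U_*$, so $\theta_U(r_0)\to0$. Thus $|\theta_U(r)|\le Cr_0^{1/2}+C\delta\log(1/\delta)+o(1)$ on $[\delta^3,r_0]$, and we choose $r_0$ small.
\end{proof}

\subsection{The Free Boundary Does Not Jump over the Vertex}

We now prove that $u^+=u^-$. The delicate region is near the points where the free boundary crosses $\ell$. Let
\[
\cC=\{x:x_1\ge-|x|/2\},
\]
a closed cone that meets $\ell$ only at $0$.

\begin{lemma}\label{lem:noconc}
There are absolute constants $\eta_0,C_0>0$, and for each small $\delta$ a number $\kappa_1(\delta)\in(0,\delta^2]$, with the following property. Let $\kappa\le\kappa_1(\delta)$ and $r\le r_0$. Suppose that both $u^\pm_r$ are within $\eta_0$ of the same $P_\theta$ on $B_4$. Then
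\[
\max_{S^2\setminus B_\delta(\nu_\pi)}(u_r^+-u_r^-)\le C_0\max_{S^2\cap\,\cC}(u_r^+-u_r^-).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A=\{\frac12<|x|<2\}$. For each $\theta$ there is $y\in S^2\cap\cC$ with $y\cdot\nu_\theta\ge\frac12$. By (F2) and (F3), we can choose $\eta_0$ and $C_0$ so that, for all small $\delta$, the following holds for minimizers of $\bar g_{\delta,m}$ within $\eta_0$ of $P_\theta$ on $B_4$.
\begin{itemize}
\item Their free boundaries in $\mathcal A$ are smooth graphs, and their positivity sets in $\mathcal A$ are connected.
\item On $S^2$, the difference of two ordered ones is at most $C_0/2$ times its value at $y$. The same bound holds for a nonnegative Jacobi field in $\mathcal A$.
\end{itemize}

Fix $\delta$, and suppose the lemma fails along $\kappa_j\to0$, at scales $r_j$, with angles converging to $\theta$. Let $v_j^\pm$ be the rescaled solutions, and put $\sigma_j=(v_j^+-v_j^-)(y)>0$. After passing to a subsequence, $v_j^\pm\to U^\pm$. The limits are minimizers for some $\bar g_{\delta,m}$. They are entire if $r_j\to0$, and otherwise they are rescaled $\lambda$-solutions.

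\emph{1. The limits coincide.} If $U^+(y)>U^-(y)$, the choice of $C_0$ gives a contradiction. So $\sigma_j\to0$. By the strong maximum principle, $U^+=U^-$ on the component of $\{U^->0\}$ containing $y$. This is then also a component of $\{U^+>0\}$, and it contains $\{U^\pm>0\}\cap\mathcal A$. By the maximum principle, neither positivity set has a component contained in $\overline{B_{1/2}}$. Hence $U^+=U^-$ on $B_2$. Put $U=U^-$. By \eqref{eq:sandwich}, $0\in\Gamma(U)$, so $U$ is a rescaled model.

\emph{2. Transversality.} Let $\Sigma=\Gamma(U)\cap\ell\cap\mathcal A$, and suppose $q\in\Sigma$. Then $\theta_U(1)$ is within $C\eta_0$ of $\pm\frac\pi2$. By Lemma \ref{lem:rotation}(b), the model is entire or the scale is less than $\delta^3$. So Lemma \ref{lem:rotation}(a) and \eqref{eq:V} give $w_U(q)\ne0$, provided $\eta_0$ and $\delta$ are small. Since $w_U(q)=|q|\partial_rU(q)$, the ray $\ell$ is transversal to $\Gamma(U)$ at $q$. In particular $\Sigma$ is discrete.

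By (F3) and chains of Harnack inequalities, $(v_j^+-v_j^-)/\sigma_j$ subconverges on $\mathcal A\setminus\Sigma$ to a Jacobi field $W\ge0$ with $W(y)=1$.

\emph{3. Sliding at a crossing point.} Let $q\in\Sigma$. Take a small ball $D$ about $q$ such that $\overline D\cap\Sigma=\{q\}$, the metrics are exactly conical near $\overline D$, and $w_U$ has a strict sign on $\overline D\cap\overline{\{U>0\}}$. Choose $b\in\R$ with
\[
bw_U\ge W+1\qquad\text{on }\partial D\cap\overline{\{U>0\}}.
\]
The dilates $\hat v_j=(v_j^-)_{\exp(b\sigma_j)}$ are minimizers near $\overline D$ for the same metric as $v_j^\pm$. They satisfy $|\hat v_j-v_j^-|\le C|b|\sigma_j$, by the Lipschitz bound. By (F3), near $\partial D$,
\[
(\hat v_j-v_j^+)/\sigma_j\to bw_U-W,
\]
uniformly in the interior and in hodograph charts. So for large $j$ we have $\hat v_j>v_j^+$ on $\partial D\cap\{v_j^+>0\}$. Lemma \ref{lem:comparison} gives $v_j^+\le\hat v_j$ in $D$. Thus $v_j^+-v_j^-\le C|b|\sigma_j$ in $D$, and $W$ is bounded near $q$.

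Points have zero capacity, so $W$ extends to a Jacobi field on all of $\overline{\{U>0\}}\cap\mathcal A$. Hence $W\le C_0/2$ on $S^2$. The convergence is uniform on $S^2\setminus B_\delta(\nu_\pi)$, so the asserted inequality holds for large $j$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nojump}
If $\delta$ is small and $\kappa\le\kappa_1(\delta)$, then $u^+=u^-$. Consequently the $\lambda_*$-solution $u$ is unique and even, and $0\in\Gamma(u)$.
\end{proposition}

\begin{proof}
Suppose $u_j^+\ne u_j^-$ along $\delta_j\to0$. Then
\[
\mu_j=\max_{\cC\cap\overline\Omega}|x|^{1/2}(u_j^+-u_j^-)>0 .
\]
Let $r_j>0$ be the norm of a point where the maximum is attained. After passing to a subsequence, there are two cases.

\emph{Case 1: $r_j$ is bounded away from $0$.} We have $u_j^\pm\to U_*$ and $\spt U_*\subset\{x_1\ge0\}$. So, outside any fixed ball about $0$, the supports of $u_j^\pm$ eventually lie in $\cC$. By (F3) and boundary estimates on the inner sphere, $(u_j^+-u_j^-)/\mu_j$ subconverges to a harmonic function $W\not\equiv0$ on $\{1<\varrho<2\}$. It satisfies
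\[
0\le W\le|x|^{-1/2},\qquad W=0\ \text{ on }\{\varrho=1\},\qquad\partial_\varrho W+W=0\ \text{ on }\{\varrho=2\}\setminus\{0\}.
\]
The harmonic function $G=1/|x|$ satisfies $\partial_\varrho G+G=\frac34G>0$ on $\{\varrho=2\}\setminus\{0\}$. For $t>0$, the function $W-tG$ is negative near $0$ and on the inner sphere, and it cannot have a positive maximum on the outer sphere. Thus $W\le tG$ for all $t>0$, a contradiction.

\emph{Case 2: $r_j\to0$.} Put $v_j^\pm=(u_j^\pm)_{r_j}$ and $\tau_j=\mu_jr_j^{-3/2}$. Then
\begin{equation}\label{eq:weighted}
0\le v_j^+-v_j^-\le\tau_j|x|^{-1/2}\quad\text{on }\cC,
\end{equation}
and the upper bound is attained at a point of $S^2\cap\cC$.

Let $b_j=v_j^+(0)$. The equality case gives $\tau_j\le b_j+L$. If $b_j>0$, evaluating \eqref{eq:weighted} at $\frac{b_j}{4L}\nu_0$ gives $b_j^{3/2}\le C\tau_j$. So $b_j$ and $\tau_j$ are bounded, and $v_j^\pm$ subconverge to entire Euclidean minimizers $U^\pm$.

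By \eqref{eq:sandwich}, $U^+$ is unbounded. A positive entire harmonic function is constant, so $U^+$ has the form in (F1). By \eqref{eq:weighted}, $U^+-U^-\to0$ at infinity in $\cC$, and $\cC$ meets every open half-space through $0$ in a cone with nonempty interior. Hence $U^-$ also has the form in (F1), and $U^-=U^+$. By \eqref{eq:sandwich} and evenness, $U^\pm=P_\theta$ for some $\theta$. In particular $\tau_j\to0$.

Apply Lemma \ref{lem:noconc} at the scales $tr_j$, for $t$ in compact subsets of $(0,\infty)$. Together with \eqref{eq:weighted}, it bounds $(v_j^+-v_j^-)/\tau_j$ by $C_0|x|^{-1/2}$ on any compact subset of $\R^3\setminus\ell$, for large $j$. By (F3), this quotient subconverges away from $\ell$ to a harmonic function $W\not\equiv0$ on $\{x\cdot\nu_\theta>0\}$, with zero Neumann data and $0\le W\le C_0|x|^{-1/2}$.

Reflect $W$ evenly. The two exceptional rays have zero capacity, and the singularity at $0$ is weaker than $1/|x|$, so they are removable. We obtain a nonzero entire harmonic function that decays at infinity, a contradiction.

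The last assertion follows from \eqref{eq:sandwich}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

\emph{1. The free boundary keeps rotating.} Let $U$ be an entire model. Lemma \ref{lem:rotation}(a) and \eqref{eq:Z} give
\[
\frac d{ds}\theta_U(e^{-s})=\delta V_m\big(\theta_U(e^{-s})\big)+o(\delta).
\]
Fix $\delta$ small. Let $u$ be given by Proposition \ref{prop:nojump}, and let $\Theta(s)$ be a continuous branch of $\theta_u(e^{-s})$. We can choose $\kappa\le\kappa_1(\delta)$ small and $s_0$ large so that
\begin{equation}\label{eq:ode}
\big|\Theta(s+t)-\Theta(s)-t\delta V_{m(s)}(\Theta(s))\big|\le\delta/10\qquad(s\ge s_0,\ 0\le t\le1).
\end{equation}
Indeed, the corresponding inequality holds with $\delta/20$ for entire models. If \eqref{eq:ode} failed along $\kappa_j\to0$ and $s_j\to\infty$, the rescalings at $e^{-s_j}$ would subconverge to an entire model that violates it. We now fix $\kappa$.

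We have $|V_m|\le3$ and $|\partial_\theta V_m|\le4$. If $|\Theta(s)-m(s)|\le\frac18$, then $V_{m(s)}(\Theta(s))\ge\frac12$ by \eqref{eq:V}, so
\[
\Theta(s+1)-\Theta(s)\ge\tfrac25\delta\ge m(s+1)-m(s).
\]
In any case, $\Theta-m$ changes by at most $4\delta<\frac18$ in unit time. Choose the branch with $\Theta(s_0)\ge m(s_0)$. By induction,
\begin{equation}\label{eq:ahead}
\Theta(s_0+i)\ge m(s_0+i)\qquad\text{for all integers }i\ge0 .
\end{equation}

\emph{2. Crossings.} For large $i$, let $s_i$ be the first time at which $\Theta=i\pi$. By \eqref{eq:ode}, $s_{i+1}\ge s_i+1$. The function $u_{e^{-s_i}}$ is close to $P_{i\pi}$. So at the point $e^{-s_i}\nu_\pi$, the function $u$ is positive for odd $i$, and it vanishes for even $i$ by nondegeneracy. Hence there are points
\[
q_i\in\ell\cap\Gamma(u),\qquad e^{-s_{2i+1}}\le|q_i|\le e^{-s_{2i}},
\]
and they satisfy $|q_{i+1}|\le|q_i|/e$. By \eqref{eq:ahead}, for small $r$,
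\begin{equation}\label{eq:count}
\#\{i:|q_i|\ge4r\}\ge\frac{m(\log(1/r))}{2\pi}-C\ge c\,\frac{\sqrt{\log(1/r)}}{\log\log(1/r)}.
\end{equation}
The $g$-balls of radius $r$ about these points are disjoint.

\emph{3. A nonhomogeneous blow-up.} There are arbitrarily large $s$ with $\Theta(s)\equiv\frac\pi2$ modulo $2\pi$. At these times $\Theta(s+1)-\Theta(s)\ge\frac9{10}\delta$, by \eqref{eq:V} and \eqref{eq:ode}. A blow-up $u_0$ along such times has $\theta_{u_0}(1/e)\ne\theta_{u_0}(1)$, so it is not homogeneous.

\emph{4. The function $u$ is a limit solution.} Let $u_j$ be a $\lambda_*$-solution on the manifold $M_j$ of Lemma \ref{lem:ricci}. The $u_j$ are uniformly bounded and locally uniformly Lipschitz, so they subconverge to some $u_\infty$ with the same boundary values. Let $\xi$ be a cutoff that vanishes on $B_t$, equals $1$ outside $B_{2t}$, and has gradient at most $C/t$. By lower semicontinuity and the minimality of $u_j$,
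\[
E(u_\infty)\le\liminf_jE_{M_j}(u_j)\le\lim_jE_{M_j}(\xi u)=E(\xi u)\le E(u)+Ct .
\]
Letting $t\to0$ shows that $u_\infty$ is a $\lambda_*$-solution. By uniqueness, $u_\infty=u$.

\emph{5. Higher dimensions.} Let $l=n-3-k$. Define a cone $Y$ with vertex $o$ as follows: a point if $l=0$, a half-line if $l=1$, and the cone over the round $(l-1)$-sphere of radius $\frac12$ if $l\ge2$. It contains no line. Put
\[
X=(\R^3,g)\times Y\times\R^k,\qquad p=(0,o,0),
\]
and let $u$ depend only on the first factor. By slicing, $u$ is a minimizer on bounded subdomains of $\Omega\times Y\times\R^k$. If $l\ne1$, then $Y$ is a limit of smooth manifolds of nonnegative curvature, so $u$ is a limit solution by Step 4. Multiply distances and $u$ by a large constant, so that (H) holds, and discard the finitely many $q_i$ outside $B_{1/2}(p)$. Step 3 gives (ii).

\emph{6. The crossings lie in one effective stratum.} We claim that there is $\varepsilon>0$ such that $(q_i,o,y)\in\cS^k_\varepsilon$ for all $i$ and all $|y|\le\frac12$. Otherwise there are balls about such points that are $(k+1,\varepsilon_j)$-symmetric with $\varepsilon_j\to0$. Rescale them to unit size and pass to a limit. By \cite[Proposition 3.3(iii)]{BW26}, the limit ball is exactly $(k+1)$-symmetric.

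Now blow up at its center. We obtain a cone $X'\times Y\times\R^k$ and a homogeneous minimizer $u'$ that depends only on $X'$. The vertex lies in $\Gamma(u')$, and $u'$ is invariant under a $(k+1)$-dimensional space of translations. Since $Y$ contains no line, this space includes a nontrivial translation of $X'$.

The cone $X'$ is a three-dimensional noncollapsed Ricci limit, so it has no boundary. The volume density of $g$ at $q_i$ is $1-\kappa$. By Bishop--Gromov and volume convergence, $X'\ne\R^3$. Thus $X'$ is the product of $\R$ with a two-dimensional cone of angle less than $2\pi$. By translation invariance, $u'$ descends to a minimizer on that cone \cite[Lemma 8.15]{CZZ22}, and the vertex lies in its free boundary. This contradicts \cite{AL15} and proves the claim.

Thus $\cS^k_\varepsilon\cap B_1(p)$ contains infinitely many disjoint $k$-dimensional disks of radius $\frac12$. The $r$-neighborhood of each has volume at least $cr^{n-k}$. Together with \eqref{eq:count}, this proves (i). \qed

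\small
\begin{thebibliography}{AmBS19}
\setlength{\itemsep}{0pt}
\bibitem[AL15]{AL15} M. Allen and H. Chang Lara, Free boundary on a cone, arXiv:1301.6047; J. Geom. Anal. 25 (2015).
\bibitem[All17]{All17} M. Allen, A free boundary problem on three-dimensional cones, arXiv:1704.05131.
\bibitem[AC81]{AC81} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, J. Reine Angew. Math. 325 (1981).
\bibitem[AmBS19]{AmBS19} L. Ambrosio, E. Bru\`e and D. Semola, Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces, Geom. Funct. Anal. 29 (2019).
\bibitem[AH18]{AH18} L. Ambrosio and S. Honda, Local spectral convergence in $\RCD^*(K,N)$ spaces, Nonlinear Anal. 177 (2018).
\bibitem[ABS19]{ABS19} G. Antonelli, E. Bru\`e and D. Semola, Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces, Anal. Geom. Metr. Spaces 7 (2019).
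\bibitem[BW26]{BW26} A. Bellati and K.-H. Wang, Quantitative volume estimate on singular sets of one-phase free boundary problems in Ricci limit spaces, arXiv:2610.20986.
\bibitem[Bre25]{Bre25} C. Brena, Perelman's entropy and heat kernel bounds on RCD spaces, arXiv:2503.03017.
\bibitem[BPS23]{BPS23} E. Bru\`e, E. Pasqualetto and D. Semola, Rectifiability of the reduced boundary for sets of finite perimeter over $\RCD(K,N)$ spaces, J. Eur. Math. Soc. 25 (2023).
\bibitem[CJK04]{CJK04} L. A. Caffarelli, D. Jerison and C. E. Kenig, Global energy minimizers for free boundary problems and full regularity in three dimensions, Contemp. Math. 350 (2004).
\bibitem[CZZ22]{CZZ22} C.-K. Chan, H.-C. Zhang and X.-P. Zhu, One-phase free boundary problems on RCD metric measure spaces, arXiv:2112.06962.
\bibitem[CJN21]{CJN21} J. Cheeger, W. Jiang and A. Naber, Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below, Ann. of Math. 193 (2021).
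\bibitem[CN13]{CN13} J. Cheeger and A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, Invent. Math. 191 (2013).
\bibitem[CK26]{CK26} B. Chow and R. Koirala, The Fisher metric of the Ricci flow heat kernel, arXiv:2608.14478.
\bibitem[CoN13]{CoN13} T. H. Colding and A. Naber, Characterization of tangent cones of noncollapsed limits with lower Ricci curvature bounds and applications, Geom. Funct. Anal. 23 (2013).
\bibitem[DGPR26]{DGPR26} G. De Philippis, L. Gennaioli, A. Pigati and F. Rindler, Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality, arXiv:2609.34573.
\bibitem[DPG18]{DPG18} G. De Philippis and N. Gigli, Non-collapsed spaces with Ricci curvature bounded from below, J. \'Ec. polytech. Math. 5 (2018).
\bibitem[DS11]{DS11} D. De Silva, Free boundary regularity for a problem with right hand side, Interfaces Free Bound. 13 (2011).
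\bibitem[EE19]{EE19} N. Edelen and M. Engelstein, Quantitative stratification for some free-boundary problems, Trans. Amer. Math. Soc. 371 (2019).
\bibitem[Gig13]{Gig13} N. Gigli, The splitting theorem in non-smooth context, arXiv:1302.5555.
\bibitem[Gig15]{Gig15} N. Gigli, On the differential structure of metric measure spaces and applications, Mem. Amer. Math. Soc. 236 (2015).
\bibitem[Gig18]{Gig18} N. Gigli, Nonsmooth differential geometry, Mem. Amer. Math. Soc. 251 (2018).
\bibitem[GSV05]{GSV05} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, IEEE Trans. Inform. Theory 51 (2005).
\bibitem[Han18]{Han18} B.-X. Han, Ricci tensor on $\RCD^*(K,N)$ spaces, J. Geom. Anal. 28 (2018).
\bibitem[HHL26]{HHL26} X. Hu, Z. Huang and Y. Liu, Counterexamples to Naber's conjecture on dimension estimates for sets of mixed tangent cones, arXiv:2612.10589.
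\bibitem[JLZ16]{JLZ16} R. Jiang, H. Li and H. Zhang, Heat kernel bounds on metric measure spaces and some applications, Potential Anal. 44 (2016).
\bibitem[KN77]{KN77} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem[NV17]{NV17} A. Naber and D. Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps, Ann. of Math. 185 (2017).
\bibitem[Ni04]{Ni04} L. Ni, The entropy formula for linear heat equation, J. Geom. Anal. 14 (2004).
\bibitem[Pog73]{Pog73} A. V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces}, Amer. Math. Soc., 1973.
\bibitem[Wei99]{Wei99} G. S. Weiss, Partial regularity for a minimum problem with free boundary, J. Geom. Anal. 9 (1999).
\end{thebibliography}

\end{document}
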